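\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Real entropy of hyperk\"ahler automorphisms]{Real Hyperk\"ahler Manifolds Where Every Automorphism Has a Quarter of Its Entropy in the Real Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An automorphism of a real K3 surface can have positive entropy on the complex points and none on the real points. We prove that for a large class of real hyperk\"ahler manifolds this is impossible. Let $X$ be of $K3^{[n]}$-type with $n\geq4$ even, and suppose that its real structure acts on the discriminant group by $-1$, as it does on the Hilbert scheme of a real K3 surface. Then every real automorphism $f$ satisfies
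\[h_{top}(f,X(\R))\geq \tfrac{\lfloor n/4\rfloor}{n}\,h_{top}(f,X(\C)).\]
For odd $n$ the same bound holds on every real deformation of such a Hilbert scheme that has a real point. The proof evaluates certain characteristic numbers on the real part of a Hilbert scheme, and carries their parity over to arbitrary real structures by a $2$-adic comparison lemma.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a compact K\"ahler manifold with a real structure, that is, an antiholomorphic involution $\sigma$. Write $X(\R)$ for the fixed set of $\sigma$, and call an automorphism \emph{real} if it commutes with $\sigma$. For a real automorphism $f$ of positive entropy, the ratio
\[\rho(f)\coloneqq\frac{h_{top}(f,X(\R))}{h_{top}(f,X(\C))}\in[0,1]\]
measures how much of the dynamics can be seen on the real points. Its denominator is determined by cohomology (\cite{Gromov}, \cite{Yomdin}). Its numerator is much harder to control, and several of Cantat's problems in \cite{Cantat} concern it. The goal of this paper is a positive lower bound on $\rho(f)$ that holds for all automorphisms, throughout entire real deformation classes of hyperk\"ahler manifolds.

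We first recall some of what is known for surfaces.
\begin{enumerate}
\item On a complex torus, $\rho(f)=\frac12$ (Moncet \cite{Moncet}).
\item On a rational surface, $\rho(f)$ can equal $1$ (Diller--Kim \cite{DK}).
\item On a K3 surface, $\rho(f)$ can exceed $\frac12$ (Cohen \cite{Cohen}) and can be arbitrarily small (Moncet \cite{Moncet}). It can even vanish with $X(\R)\neq\varnothing$: Cao recently found an example whose real part consists of two tori on which $f$ is a rotation (\cite{Cao}).
\end{enumerate}
So for K3 surfaces there is no general lower bound.

Outside the case of tori, the known lower bounds depend on the particular surface or map. Diller--Kim compute an action on $H_1(X(\R))$. Moncet uses the concordance, an invariant of the surface. Cohen, whose paper is our starting point, locates a real periodic orbit and computes a pseudo-Anosov stretch factor relative to it. One would prefer simply to restrict an expanding class of $H^*(X(\C))$ to $X(\R)$. On a K3 surface this fails, because $\sigma^*$ negates the expanding class, which therefore restricts to zero. Our observation is that in higher dimensions the same eigenvalue reappears in $H^4$, on a class that $\sigma^*$ can preserve. The work lies in showing that this class and its powers survive on $X(\R)$.

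\subsection{Setup and Main Theorem}
A hyperk\"ahler manifold $X$ is of \emph{$K3^{[n]}$-type} if it is a deformation of the Hilbert scheme $S^{[n]}$ of $n$ points on a K3 surface. It has complex dimension $2n$. If $f$ is an automorphism of $X$ and $\lambda$ is its spectral radius on $H^2(X,\R)$, then by Oguiso \cite{Oguiso},
\begin{equation}\label{eq:complex}
h_{top}(f,X(\C))=n\ln\lambda .
\end{equation}

The Beauville--Bogomolov form makes $H^2(X,\Z)$ a lattice with discriminant group $\Z/(2n-2)$. A real structure acts on this group by $+1$ or $-1$ (see Section \ref{sec:background}). We call it \emph{standard} if it acts by $-1$. When $S$ is a real K3 surface, the induced real structure on $S^{[n]}$ is standard, since it negates the class of the exceptional divisor. By a \emph{real deformation} we mean a finite chain of deformations in which the real structure deforms along with the manifold.

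\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be a manifold of $K3^{[n]}$-type with a real structure $\sigma$, where $n\geq4$, and set $k\coloneqq\lfloor n/4\rfloor$. Assume one of the following:
\begin{enumerate}
\item[(a)] $n$ is even and $\sigma$ is standard;
\item[(b)] $X$ is a real deformation of $S^{[n]}$ for a real projective K3 surface $S$, and $X(\R)\neq\varnothing$.
\end{enumerate}
Let $f$ be a real automorphism with spectral radius $\lambda>1$ on $H^2(X,\R)$. Then:
\begin{enumerate}
\item $X(\R)$ is nonempty, and $f^*$ has an eigenvalue of modulus $\lambda^k$ on $H^{4k}(X(\R),\C)$;
\item the group of real automorphisms of $X$ acts on $H^4(X(\R),\C)$ with finite kernel.
\end{enumerate}
It follows from (1) that
\[\rho(f)\geq\frac{\lfloor n/4\rfloor}{n}.\]
In particular, $\rho(f)\geq\frac14$ when $4$ divides $n$.
\end{thm}

Thus the examples of Moncet and Cao have no analogue on these manifolds. The real part is never contained in the Fatou set of $f$, and no diffeomorphism of $X(\R)$ homotopic to $f$ has entropy below $k\ln\lambda$.

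\begin{rem}
We do not assume that $f$ comes from a surface, even after deformation. Lemma \ref{lem:examples} produces real automorphisms of positive entropy in every real deformation class for which the $(-1)$-eigenspace of $\sigma^*$ on $H^2$ has dimension at least five. Case (a) also covers real structures that are not deformations of Hilbert schemes. One of them has a cubic fourfold as a component of its real part (Remark \ref{rem:cubic}).
\end{rem}

\begin{rem}
We do not know the optimal constant. By Lemma \ref{lem:upper} it is at most $\lfloor n/2\rfloor/n$, so for $4\mid n$ it lies between $\frac14$ and $\frac12$. Our method gives nothing for $n\leq3$ or for non-standard real structures, and we do not address how large $\rho(f)$ can be.
\end{rem}

The closest earlier work on these real manifolds is that of Kharlamov--R\u{a}sdeaconu \cite{KR} and Billi--Fu--Grossi--Kharlamov \cite{BFGK}, which concerns the Smith--Thom inequality. Our main tools are Markman's description of the monodromy action \cite{M1}, the universality of tautological integrals that Oberdieck deduced from it \cite{O1}, the Lie algebra of Looijenga--Lunts and Verbitsky (\cite{LL}, \cite{V}), and a lemma of Arnold \cite{Arnold}.

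\subsection{Outline}
Section \ref{sec:background} recalls Markman's tautological classes. In Section \ref{sec:symmetry} we show that integration over $X(\R)$ is invariant under a large orthogonal group. In Section \ref{sec:hilbert} we evaluate the integrals we need on the real part of a Hilbert scheme. This settles case (b).

For case (a) we have no description of $X(\R)$. Section \ref{sec:comparison} shows that the parities of our integrals depend only on a few inner products. Section \ref{sec:model} reproduces these inner products $2$-adically on one fixed Hilbert scheme, and Section \ref{sec:apply} deduces that an integral over $X(\R)$ is nonzero. Theorem \ref{thm:main} is proved in Section \ref{sec:end}.

\subsection{Notation}
\begin{itemize}
\item[--] Throughout, $n=4k+r$ with $k\geq1$ and $0\leq r\leq3$.
\item[--] Cohomology has complex coefficients unless others are indicated.
\item[--] $S$ is a projective K3 surface, and $p\in H^4(S,\Z)$ is the class of a point.
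\item[--] $\Lambda\coloneqq H^*(S,\Z)$ has the Mukai pairing $(x,y)\coloneqq-\int_Sx^\vee y$, where $x^\vee$ is $x$ with its $H^2$-component negated. This lattice is even and unimodular.
\item[--] $v\coloneqq1+(1-n)p\in\Lambda$, so that $(v,v)=2n-2$ and $(p,v)=-1$.
\item[--] $\Z_2$ is the ring of $2$-adic integers. We put $\Lambda_2\coloneqq\Lambda\otimes\Z_2$ and $\Lambda_\C\coloneqq\Lambda\otimes\C$. We fix a field embedding $\overline{\Q}_2\subset\C$, so that $\Lambda_2\subset\Lambda_\C$.
\end{itemize}

\section{Computing integrals over $X(\R)$}

\subsection{Background}\label{sec:background}
Let $Z\subset S^{[n]}\times S$ be the universal subscheme and $\pi$ the projection to $S^{[n]}$. For $x\in\Lambda_\C$, define
\begin{equation}\label{eq:B}
B(x)\coloneqq \exp(\epsilon)\,\pi_*\big(\ch(I_Z)\sqrt{\mathrm{td}_S}\;x^\vee\big),
\end{equation}
and let $B_j(x)$ be its component in $H^{2j}$. Here $\epsilon\in H^2(S^{[n]},\Q)$ is chosen so that $B_1(v)=0$; it is a multiple of the class of the exceptional divisor. One has $B_0(x)=-(x,v)$, and $B_1$ restricts to an isometry $v^\perp\cong H^2(S^{[n]},\Z)$.

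For $X$ of $K3^{[n]}$-type, we identify $H^*(X,\Z)$ with $H^*(S^{[n]},\Z)$ by parallel transport along some deformation. This defines the classes $B_j(x)$ on $X$. Let $D$ be the ring automorphism that acts on $H^{2j}(X)$ by $(-1)^j$.

We also need the Looijenga--Lunts--Verbitsky action of $\mathfrak{so}(H^2(X))\cong\bigwedge^2H^2(X)$ on $H^*(X)$ (\cite{LL}, \cite{V}). For non-isotropic $u\in H^2(X)$, the operator $L_u$ of cup product with $u$ belongs to an $\mathfrak{sl}_2$-triple $(L_u,H,F_u)$, where $H$ acts on $H^j(X)$ by $j-2n$. If $u$ and $u'$ are orthogonal and non-isotropic, then $u\wedge u'$ acts by a nonzero multiple of $[L_u,F_{u'}]$.

\begin{thm}[Markman]\label{thm:markman}
Let $G$ be the stabilizer of $v$ in $O(\Lambda_\C)$.
\begin{enumerate}
\item There is a representation $\gamma$ of $G$ on $H^*(X)$ by graded ring automorphisms that preserve $\int_X$, such that $\gamma(g)B_j(x)=B_j(gx)$.
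\item The differential of $\gamma$ is the Looijenga--Lunts--Verbitsky action.
\item Every monodromy operator of $X$ equals $\gamma(g)$ or $D\gamma(g)$ for some $g\in G\cap O(\Lambda)$.
\end{enumerate}
\end{thm}

See \cite{M1} and \cite{M2}. Part (1) is stated in this form in \cite{O1}, Section 2, and parts (2) and (3) in \cite{O2}, Section 3.5. By (1) and the first fundamental theorem of invariant theory, we have the following \emph{universality} property (see \cite{O1}): the integral over $X$ of a fixed polynomial in classes $B_j(x_i)$ depends only on the numbers $(x_i,x_l)$ and $(x_i,v)$.

Now let $\sigma$ be a real structure on $X$. Choose a K\"ahler class $\kappa$ with $\sigma^*\kappa=-\kappa$ and a holomorphic symplectic form $\Omega$ with $\sigma^*\Omega=\overline\Omega$. The Ricci-flat metric in the class $\kappa$ is $\sigma$-invariant, and so is $\re\Omega$. Hence $\sigma$ is holomorphic for another complex structure in the twistor family. Automorphisms act by monodromy operators, so $\sigma^*$ is a monodromy operator. Since $G\cap O(\Lambda)$ acts trivially on the discriminant group of $v^\perp$, Theorem \ref{thm:markman} shows that $\sigma$ acts there by $\pm1$. It is standard exactly when
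\begin{equation}\label{eq:sigma}
\sigma^*B_j(x)=(-1)^jB_j(gx)
\end{equation}
for an involution $g$ of $\Lambda$ fixing $v$.

\begin{notn}
From now on, $\sigma$ is standard and $g$ is as in \eqref{eq:sigma}. Let
\[V\coloneqq\{u\in\Lambda_\C\mid gu=u,\ (u,v)=0\}.\]
Then $B_1$ identifies $V$ with the $(-1)$-eigenspace of $\sigma^*$ on $H^2(X)$. We regard $SO(V)$ as the subgroup of $G$ of determinant one that acts trivially on $V^\perp$. Let $M\coloneqq X(\R)$. This manifold has dimension $2n$, and we orient it by the symplectic form $\re\Omega$. Its Poincar\'e dual class is $[M]\in H^{2n}(X)$.
\end{notn}

A class negated by $\sigma^*$ restricts to zero on $M$. Therefore
\begin{equation}\label{eq:vanish}
B_0(u)=0\quad\text{and}\quad B_1(u)|_M=0\qquad\text{for all }u\in V.
\end{equation}

\subsection{Strategy}
A real automorphism of positive entropy has an expanding eigenvector $B_1(e)$, where $e\in V$ is isotropic. By \eqref{eq:vanish} this class dies on $M$. The class $B_2(e)$ is expanded at the same rate, but it is $\sigma^*$-invariant. We will prove the following.

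\begin{prop}\label{prop:key}
Assume (a) or (b) of Theorem \ref{thm:main}, and that $\dim V\geq3$. In case (b), define $B$ using the given real deformation. Then $B_2(e)^k\cup[M]\neq0$ for every nonzero isotropic $e\in V$.
\end{prop}

\subsection{A symmetry of the real part}\label{sec:symmetry}
The next argument is of a kind familiar from the study of Lagrangian subvarieties.

\begin{lem}\label{lem:symmetry}
The class $[M]$ is fixed by $\gamma(SO(V))$. Equivalently, $\int_M\gamma(\phi)z=\int_Mz$ for all $\phi\in SO(V)$ and $z\in H^{2n}(X)$.
\end{lem}

\begin{proof}
Let $u\in B_1(V)$ be non-isotropic. Since $u|_M=0$, we have $L_u[M]=0$. Also $H[M]=0$, as $[M]$ lies in the middle degree. A highest weight vector of weight zero in a finite-dimensional $\mathfrak{sl}_2$-module spans a trivial submodule, so $F_u[M]=0$. Hence $[M]$ is killed by $u\wedge u'$ for any two members $u,u'$ of an orthogonal basis of $B_1(V)$. These elements span $\mathfrak{so}(V)$, and $SO(V)$ is connected. Theorem \ref{thm:markman}(2) finishes the proof.
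\end{proof}

When $\dim V\geq3$, the group $SO(V)$ is transitive on nonzero isotropic vectors. So it suffices to prove Proposition \ref{prop:key} for \emph{one} vector $e$, which need not have anything to do with an automorphism.

\subsection{Computations on the Hilbert scheme}\label{sec:hilbert}
In this section $S$ is real and $X=S^{[n]}$. Let $H^\pm\subset H^2(S,\Z)$ be the $(\pm1)$-eigenlattices of the real structure. Then $g$ is the identity on $H^0(S)\oplus H^4(S)$ and on $H^-$, and it is $-1$ on $H^+$. In particular, $H^-_\C\coloneqq H^-\otimes\C$ has codimension one in $V$.

Write $M_j\coloneqq S^{[j]}(\R)$, so that $M_0$ is a point and $M_n=M$. We orient all the $M_j$ using the symplectic forms induced by a single form $\Omega_S$ on $S$. On each $S^{[j]}$, define
\[\mu(\alpha)\coloneqq\pi_*([Z]\,\alpha),\qquad a(u)\coloneqq\pi_*(\ch_3(\mathcal O_Z)\,u)\]
for $\alpha\in H^*(S)$ and $u\in H^2(S)$. Since $\epsilon|_M=0$, formula \eqref{eq:B} gives
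\begin{equation}\label{eq:dictionary}
B_1(u)=\mu(u),\qquad B_2(u)|_M=a(u)|_M,\qquad B_1(p)|_M=0,\qquad B_2(p)|_M=-\mu(p)|_M .
\end{equation}

\begin{lem}[Pairing lemma]\label{lem:pairing}
Let $u_1,\dots,u_{2k}\in H^-_\C$. Let $\zeta=\prod_j\mu(\alpha_j)$, where the $\alpha_j\in H^*(S)$ have degree $2$ or $4$ and total degree $2r$. Then
\[\int_{M_n}a(u_1)\cdots a(u_{2k})\,\zeta=(-1)^k\Big(\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}(u_i,u_j)\Big)\int_{M_r}\zeta,\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,2k\}$ into pairs.
\end{lem}

This is a real counterpart of Nakajima's commutation relation for double points \cite{Nakajima}. Its proof is in Appendix \ref{app:pairing}. If $e,e'\in H^-_\C$ are isotropic and $(e,e')=1$, it gives
\begin{equation}\label{eq:ee}
\int_{M_n}B_2(e)^kB_2(e')^k\,\zeta=(-1)^k\,k!\int_{M_r}\zeta .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key} in case (b)]
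Parallel transport along a real deformation is induced by a diffeomorphism that respects the real structures. So we may assume $X=S^{[n]}$. The lattice $H^-$ is nondegenerate of rank at least two, so a pair $e,e'$ as above exists. If $r$ is even, then $M_r\neq\varnothing$. If $r$ is odd, then $M_n\neq\varnothing$ forces $S(\R)\neq\varnothing$, and again $M_r\neq\varnothing$. For $\zeta=\mu(\re\Omega_S)^r$, the integral $\int_{M_r}\zeta$ is a positive multiple of the symplectic volume of $M_r$. Thus \eqref{eq:ee} is nonzero.
\end{proof}

For case (a), we need a version of \eqref{eq:ee} that uses integral classes and has no factor $k!$. Given $x,w\in\Lambda_\C$ with $(w,v)=-1$, let $c_j(x;w)$ be the Chern classes corresponding to the Chern character $\exp(-B_1(w))B(x)$. These make sense on any $X$.

\begin{lem}\label{lem:integral}
If $x,w\in\Lambda$ and $(w,v)=-1$, then the classes $c_j(x;w)$ are integral.
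\end{lem}

\begin{proof}
Every element of $\Lambda$ is the Mukai vector of a class in the topological $K$-theory of $S$. By \eqref{eq:B} and Riemann--Roch, $\exp(-\epsilon)B(x)=\ch(E_x)$ for a topological $K$-theory class $E_x$ on $S^{[n]}$. The class $E_w$ has rank one and $c_1(E_w)=B_1(w)-\epsilon$. Hence $\exp(-B_1(w))B(x)=\ch\big(E_x\otimes(\det E_w)^{-1}\big)$.
\end{proof}

From the definition and \eqref{eq:vanish}, we get on any $X$
\begin{equation}\label{eq:c2}
c_2(w;w)=\tfrac12B_1(w)^2-B_2(w),\qquad c_2(u;w)|_M=-B_2(u)|_M\quad(u\in V).
\end{equation}
For even $n$, define
\[t(w)\coloneqq(w,w-gw),\qquad y_w\coloneqq\begin{cases}1&r=0,\\ c_2(w;w)&r=2.\end{cases}\]

\begin{prop}\label{prop:model}
Let $X=S^{[n]}$ with $n$ even and $\operatorname{rank}H^-\geq3$. Let $x,w\in\Lambda_2$ with $(w,v)=-1$. If $r=2$, assume $t(w)\equiv0$ or $3\pmod4$. Let $e\in H^-_\C$ be nonzero with $(e,e)=(e,w)=0$. Then
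\[\int_My_w\,c_{2k}(x;w)\,B_2(e)^k=\nu\cdot(x,e)^k\]
for a unit $\nu\in\Z_2^\times$.
\end{prop}

\begin{proof}
Choose an isotropic $e'\in H^-_\C$ with $(e,e')=1$, and let $V_0$ be the orthogonal complement of $e$ and $e'$ in $V$. Write
\[x=(x,e)e'+(x,e')e+x_0,\qquad w=p+h+(w,e')e+u_0,\]
where $h\coloneqq\frac12(w-gw)\in H^+\otimes\C$. Then $x_0$ is orthogonal to $e$ and $e'$, and $u_0\in V_0$. No multiple of $e'$ occurs in $w$, because $(w,e)=0$.

Expand the integrand into monomials in the classes $B_j$ of these summands. The group $SO(V)$ contains the maps that send $e$ to $se$ and $e'$ to $s^{-1}e'$, for $s\in\C^*$, and fix the orthogonal complement. By Lemma \ref{lem:symmetry}, a monomial contributes only if it has as many factors $B_j(e')$ as factors $B_j(e)$. So it has at least $k$ factors $B_j(e')$. All of them come from $c_{2k}(x;w)\in H^{4k}$, and by \eqref{eq:vanish} each has $j\geq2$. Thus the only monomial of $c_{2k}(x;w)$ that contributes is $B_2(e')^k$. The coefficient of $\ch_2^k$ in $c_{2k}$ is $(-1)^k/k!$, so this monomial has coefficient $(-1)^k(x,e)^k/k!$. When $r=0$, equation \eqref{eq:ee} now gives the result with $\nu=1$.

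Suppose $r=2$. By \eqref{eq:vanish}, \eqref{eq:dictionary} and \eqref{eq:c2}, we have on $M$
\[y_w=\mu(p)+\tfrac12\mu(h)^2-(w,e')B_2(e)-B_2(u_0).\]
The third term does not contribute, by the count above. The contribution of the fourth is an $SO(V_0)$-invariant linear function of $u_0$, which vanishes because $\dim V_0\geq2$. So \eqref{eq:ee} gives the stated formula with
\[\nu=\int_{M_2}\big(\mu(p)+\tfrac12\mu(h)^2\big).\]

It remains to see that $\nu$ is odd. The classes $\mu(\alpha)$ are pulled back from the symmetric square of $S$. There, $M_2$ maps with degree one onto each of two pieces: the set $S/\sigma$ of conjugate pairs, and the set of pairs of real points. The first piece carries the orientation of $S$, since $(\re\Omega_S)^2$ is positive. With $b\coloneqq\int_{S(\R)}h$, we find
\[\int_{M_2}\mu(p)=\tfrac12\int_S2p=1,\qquad\int_{M_2}\mu(h)^2=\tfrac12\int_S(2h)^2+b^2=t(w)+b^2 .\]
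Hence $\nu=1+\frac12(b^2+t(w))$. Let $w_2$ be the $H^2$-component of $w$. Then $b=\int_{S(\R)}w_2\in\Z_2$ and $t(w)=(w_2,w_2)+(w_2,\sigma^*w_2)$. Arnold's congruence \eqref{eq:arnold} below, applied to $S$, gives $b\equiv t(w)\pmod2$. So if $t(w)\equiv0$ or $3\pmod4$, then $b^2+t(w)\equiv0\pmod4$, and $\nu$ is odd.
\end{proof}

\section{Bounding $h_{top}(f,X(\R))$}

\begin{notn}
In Sections \ref{sec:strategy}--\ref{sec:apply}, $n$ is even and $\sigma$ is an arbitrary standard real structure on $X$.
\end{notn}

\subsection{Strategy}\label{sec:strategy}
Let $\sigma$ be a smooth involution of a closed $2d$-manifold $Y$, with fixed set $Y^\sigma$ empty or of pure dimension $d$. Arnold's lemma (\cite{Arnold}; see also \cite{DKh}) says that
\begin{equation}\label{eq:arnold}
\int_{Y^\sigma}z\equiv\int_Yz\cup\sigma^*z\pmod2\qquad\text{for all }z\in H^d(Y,\Z/2).
\end{equation}
For tautological classes on $X$, the right side depends only on inner products in $\Lambda$. It can therefore be evaluated on any other real manifold where the same inner products occur. On a Hilbert scheme, we then read \eqref{eq:arnold} in the opposite direction and use Proposition \ref{prop:model}. The two real manifolds need not be deformation equivalent.

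\subsection{A comparison lemma}\label{sec:comparison}
A \emph{configuration} is a tuple $(x,w,u_1,u_2,u_3)$ in $\Lambda_2$ with $(w,v)=-1$. Its \emph{pairings} with respect to $g$ are the numbers $(\xi,v)$, $(\xi,\eta)$ and $(\xi,g\eta)$, where $\xi$ and $\eta$ run over the entries of the tuple. For nonnegative integers $m=(m_1,m_2,m_3)$ with sum $k$, let
\[z_m\coloneqq y_w\,c_{2k}(x;w)\prod_{i=1}^3c_2(u_i;w)^{m_i}.\]
This class has degree $2r+8k=2n$.

\begin{lem}[Comparison lemma]\label{lem:comparison}
For every configuration, $\int_Mz_m\in\Z_2$. Its residue modulo $2$ depends only on $n$, $m$ and the pairings, and not otherwise on $(X,\sigma)$.
\end{lem}

\begin{proof}
For configurations with entries in $\Lambda$, Lemma \ref{lem:integral} and \eqref{eq:arnold} show that $\int_Mz_m$ and $\int_Xz_m\cup\sigma^*z_m$ are integers of the same parity. Both are polynomials in the configuration with rational coefficients, and configurations with entries in $\Lambda$ are $2$-adically dense. So for every configuration, both numbers lie in $\Z_2$ and they agree modulo $2$. By \eqref{eq:sigma}, the class $z_m\cup\sigma^*z_m$ is a fixed polynomial in the $B_j(\xi)$ and $B_j(g\xi)$, with $\xi$ an entry of the configuration. By universality, its integral depends only on the pairings.
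\end{proof}

\subsection{A specific real K3 surface}\label{sec:model}
By Nikulin's classification \cite{Nikulin}, there is a real projective K3 surface $S$ with
\[H^+\cong\langle2\rangle\oplus\langle-2\rangle^{5},\qquad H^-\cong U\oplus E_8(-1)\oplus\langle2\rangle\oplus\langle-2\rangle^5,\]
where $U$ is the hyperbolic plane. It has Nikulin invariants $(6,6,1)$, and its real part is connected of genus five. We use this $S$ to define $\Lambda$ and the classes $B_j$ on $X$. Let $g'$ be the involution of $\Lambda$ attached to $S^{[n]}$, while $g$ remains the one attached to $X$.

\begin{lem}\label{lem:realize}
Let $(x,w,u_1,u_2,u_3)$ be a configuration with $u_i\in V$. There is a configuration $(x',w',u_1',u_2',u_3')$ with $u_i'\in H^-\otimes\Z_2$ whose pairings with respect to $g'$ equal those of the first with respect to $g$.
\end{lem}

\begin{proof}
For an entry $\xi$, put $\xi_+\coloneqq\frac12(\xi-g\xi)$. Then $(u_i)_+=0$ and
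\[(\xi,g\eta)=(\xi,\eta)-2(\xi_+,\eta_+).\]
So we must match the Gram matrix of $x_+,w_+$, the Gram matrix of the five entries, and the products with $v$.

The Gram matrix of $x_+,w_+$ has entries in $\frac12\Z_2$. By Mordell \cite{Mordell}, every positive definite symmetric $2\times2$ integer matrix is the Gram matrix of two vectors in the standard lattice $\Z^5$. By density and compactness, every symmetric $2\times2$ matrix over $\Z_2$ is then the Gram matrix of two vectors in $\Z_2^5$. The dual lattice $(H^+)^*$ contains $\langle-\frac12\rangle^5$. Hence $(H^+)^*\otimes\Z_2$ contains two vectors with the same Gram matrix as $x_+,w_+$.

Let $A$ be the summand $U\oplus E_8(-1)$ of $H^-$, and let $A^\perp$ be its orthogonal complement in $H^2(S,\Z)$. Then $A^\perp$ is unimodular and contains $H^+$ primitively, so it projects onto $(H^+)^*$. Lift our two vectors to $x'',w''\in A^\perp\otimes\Z_2$.

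Next, $A\otimes\Z_2\cong U^5\otimes\Z_2$. So every symmetric $5\times5$ matrix over $\Z_2$ with even diagonal is the Gram matrix of five vectors in $A\otimes\Z_2$. Choose $a_x,a_w,u_1',u_2',u_3'\in A\otimes\Z_2$ with Gram matrix
\[\operatorname{Gram}(x,w,u_1,u_2,u_3)-\operatorname{Gram}(x'',w'',0,0,0).\]
Finally, set
\[x'\coloneqq x''+a_x-(x,v)p,\qquad w'\coloneqq w''+a_w+p .\]
The class $p$ is isotropic, orthogonal to $H^2(S)$ and fixed by $g'$, and $(p,v)=-1$. So all three sets of numbers match.
\end{proof}

\subsection{Applying the comparison lemma}\label{sec:apply}

\begin{proof}[Proof of Proposition \ref{prop:key} in case (a)]
We begin by choosing $w$.

\begin{claim}\label{claim:w}
There is $w\in\Lambda_2$ with $(w,v)=-1$ which, if $r=2$, satisfies $t(w)\equiv0$ or $3\pmod4$.
\end{claim}

If $r=0$, take $w=p$. Suppose $r=2$, and let $N\subset\Lambda$ be the lattice of vectors fixed by $g$. If some $\xi\in N$ has $(\xi,v)$ odd, then $w=-\xi/(\xi,v)$ has $t(w)=0$. Otherwise $v/2$ belongs to $N^*$. Since $\Lambda$ is unimodular, it projects onto $N^*$, so there is $\xi\in\Lambda$ with $\xi+g\xi=v$. Then $(\xi,v)=n-1$ is odd, and
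\[t(\xi)=2(\xi,\xi)-(n-1)\equiv3\pmod4 .\]
Thus $w=-\xi/(n-1)$ works, which proves Claim \ref{claim:w}.

Since $\dim V\geq3$, we can choose $u_1,u_2,u_3\in V\cap\Lambda$ that form a basis of a primitive sublattice of $\Lambda$. A line and a conic in the projective plane always meet. So there is a nonzero vector $e=\sum s_iu_i$, with $s_i\in\overline{\Q}_2$, such that
\[(e,e)=(e,w)=0 .\]
Let $\mathcal O$ be the valuation ring of $\overline{\Q}_2$. After scaling $e$ and reordering the $u_i$, we may assume $s_1=1$ and $s_2,s_3\in\mathcal O$. By unimodularity, there is $x\in\Lambda$ with $(x,u_1)=1$ and $(x,u_2)=(x,u_3)=0$. Then $(x,e)=1$. By \eqref{eq:c2},
\[I\coloneqq\int_My_w\,c_{2k}(x;w)\,B_2(e)^k=(-1)^k\sum_m\frac{k!}{m_1!\,m_2!\,m_3!}\,s_1^{m_1}s_2^{m_2}s_3^{m_3}\int_Mz_m .\]

Apply Lemma \ref{lem:realize} to $(x,w,u_1,u_2,u_3)$, and put $\tilde e\coloneqq\sum s_iu_i'$. Let $I'$ be the corresponding integral over $S^{[n]}(\R)$, formed from $x'$, $w'$ and $\tilde e$. It has the same expansion as $I$, so Lemma \ref{lem:comparison} gives
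\[I\equiv I'\pmod{2\mathcal O}.\]
Because the pairings agree, $(\tilde e,\tilde e)=(\tilde e,w')=0$ and $(x',\tilde e)=1$. Likewise $t(w')$, computed with $g'$, equals $t(w)$. So Proposition \ref{prop:model} applies, and $I'$ is a unit. Hence $I\neq0$, and $B_2(e)^k\cup[M]\neq0$. By Lemma \ref{lem:symmetry}, the same holds for every nonzero isotropic vector of $V$.
\end{proof}

\subsection{Application to automorphisms}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $f^*$ preserves the space of real $(1,1)$-classes negated by $\sigma^*$. This space has exactly one positive direction and contains the K\"ahler class $\kappa$, whose iterates grow at the exponential rate $\lambda>1$. So $f^*$ acts on it as a loxodromic isometry with spectral radius $\lambda$. In particular the space has dimension at least two, and there is a nonzero isotropic $e\in V$ with $f^*B_1(e)=\lambda B_1(e)$. The class of $\im\Omega$ is also negated by $\sigma^*$, so $\dim V\geq3$.

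By Theorem \ref{thm:markman}(3), $f^*$ equals $\gamma(\phi)$ or $D\gamma(\phi)$ for some $\phi\in G$. Then $\phi e=\pm\lambda e$, and hence
\[f^*\big(B_2(e)^k\big)=\pm\lambda^kB_2(e)^k .\]
By Proposition \ref{prop:key}, $M$ is nonempty and $B_2(e)^k$ restricts to a nonzero class on it. This proves (1).

For (2), the vectors $u\in V$ with $B_2(u)\cup[M]=0$ form an $SO(V)$-invariant subspace, by Lemma \ref{lem:symmetry}. It does not contain $e$, so it is zero. Thus $u\mapsto B_2(u)|_M$ is injective on $V$. Suppose a real automorphism acts trivially on $H^4(M)$. Its isometry $\phi$ preserves $V$, and by injectivity it is the identity there. So the automorphism sends $\kappa$ to $\pm\kappa$, hence to $\kappa$. The automorphisms fixing $\kappa$ are isometries of a Ricci-flat metric. They form a compact group, which is finite because $X$ has no nonzero holomorphic vector fields.

Finally, Yomdin's theorem \cite{Yomdin} bounds the entropy of a $C^\infty$ map of a closed manifold from below by the logarithm of its spectral radius on cohomology. With (1) and \eqref{eq:complex}, it yields
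\[\frac{h_{top}(f,X(\R))}{h_{top}(f,X(\C))}\geq\frac{k\ln\lambda}{n\ln\lambda}=\frac{\lfloor n/4\rfloor}{n}.\qedhere\]
\end{proof}

\appendix

\section{Proof of the pairing lemma}\label{app:pairing}

\begin{proof}[Proof of Lemma \ref{lem:pairing}]
We first represent $a(u)$ geometrically. Let $W\subset Z$ be the closure of the set of pairs $(\xi,q)$ such that $\xi$ has a double point at $q$ and is reduced elsewhere. For every $(\xi,q)\in W$, the length of $\xi$ at $q$ is at least two.

\begin{claim}\label{claim:ch3}
$\ch_3(\mathcal O_Z)=-\frac12[W]$ in $H^6(S^{[n]}\times S)$.
\end{claim}

The subschemes supported on at most $n-2$ points have codimension two in $S^{[n]}$. The part of $Z$ above them has codimension four in $S^{[n]}\times S$, so we may remove it when comparing classes in $H^6$. What remains of $Z$ is smooth, and its map to $S^{[n]}$ is simply ramified along $W$. Since $S$ and $S^{[n]}$ have trivial canonical bundles, the normal bundle of $Z$ has first Chern class $K_Z=[W]$. Grothendieck--Riemann--Roch for the embedding of $Z$ proves Claim \ref{claim:ch3}.

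By multilinearity, we may assume that $u_i\in H^-$ and that each $\alpha_j$ is either $p$ or an integral class of degree two. Each $u_i$ restricts to zero on the orientable surface $S(\R)$. It is therefore dual to a closed oriented surface $C_i\subset S\setminus S(\R)$. Represent $\alpha_j$ by a point or a closed oriented surface $G_j$. Put $\hat C_i\coloneqq C_i\cup\sigma C_i$ and $\hat G_j\coloneqq G_j\cup\sigma G_j$. By choosing the representatives one at a time in general position, we arrange that:
\begin{itemize}
\item any two of the sets $\hat C_i,\hat G_j$ meet in finitely many points, none of them real;
\item no three of these sets have a common point;
\item if $G_j$ is a point, then it is not real and lies on none of the other sets.
\end{itemize}

Using the cycles $W$, $Z$, $C_i$ and $G_j$, we lift our classes to cohomology with supports. The class $a(u_i)$ is supported on the subschemes with a multiple point on $C_i$. The class $\mu(\alpha_j)$ is supported on the subschemes that meet $G_j$. So the integrand is supported on the set $K\subset M_n$ of real subschemes that satisfy all these conditions.

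\begin{claim}\label{claim:support}
Every $\xi\in K$ is the disjoint union of $k$ conjugate pairs of double points and a real subscheme $\xi'$ of length $r$. There is a partition $\mathcal P$ of $\{1,\dots,2k\}$ into pairs such that one conjugate pair lies in $\hat C_i\cap\hat C_j$ for each $\{i,j\}\in\mathcal P$. The subscheme $\xi'$ meets every $G_j$ and is supported in $\bigcup\hat G_j$.
\end{claim}

A multiple point on $C_i$ is not real. Together with its conjugate it has length at least four, and it lies on at most two of the $\hat C_i$. So $\xi$ needs at least $k$ such conjugate pairs. As $n<4k+4$, it has exactly $k$. Each lies on exactly two of the $\hat C_i$, and the resulting pairs of indices form a partition. None of these points lies on any $\hat G_j$.

The rest $\xi'$ of $\xi$ has length at most $r$ and meets every $G_j$. A real point meets $G_j$'s whose classes have total degree at most $2$. A conjugate pair meets $G_j$'s whose classes have total degree at most $4$. The degrees add up to $2r$. So $\xi'$ has length exactly $r$, all of its points lie in $\bigcup\hat G_j$, and the multiple points above have length exactly two. This proves Claim \ref{claim:support}.

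Let $K_r\subset M_r$ be the set of real subschemes that meet every $G_j$. By the same count, they are all supported in $\bigcup\hat G_j$. So $K$ is a finite disjoint union of copies of $(\mathbb P^1)^k\times K_r$. There is one copy for each choice of $\mathcal P$ and of conjugate pairs $\{q_l,\sigma q_l\}$, $1\leq l\leq k$, in the corresponding intersections. Fix such a choice, and let $U_l$ be a small ball around $q_l$. The map
\[(\eta_1,\dots,\eta_k,\xi')\mapsto\xi'\sqcup\bigsqcup_l(\eta_l\sqcup\sigma\eta_l)\]
identifies a neighborhood of this copy in $M_n$ with the product of $\prod_lU_l^{[2]}$ and a neighborhood of $K_r$ in $M_r$. On each factor $U_l^{[2]}$, the symplectic form of $M_n$ is twice the real part of the holomorphic symplectic form. Hence the orientation of $M_n$ is the product of the complex orientations of the $U_l^{[2]}$ and the orientation of $M_r$.

Near a disjoint union of subschemes, the cycles $Z$ and $W$ are the sums of the corresponding cycles for the pieces. So in this chart, as a class with supports, $\zeta$ is pulled back from $M_r$. Likewise, $a(u_i)$ is pulled back from the factor $U_l^{[2]}$ with $q_l\in\hat C_i$. The other balls miss $\hat C_i$, and $\xi'$ is too short to have a non-real multiple point.

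On that factor, both $\eta_l$ and $\sigma\eta_l$ contribute to $a(u_i)$. Conjugation preserves the orientation of $S$. It negates $[W]$, because $W$ has complex codimension three. Therefore the total contribution is the class $a(\Gamma_i)$ on $U_l^{[2]}$ attached to the cycle
\[\Gamma_i\coloneqq C_i-\sigma_*C_i,\]
whose class on $S$ is $2u_i$.

Let $\iota:E\to U_l^{[2]}$ be the exceptional divisor and $\varpi:E\to U_l$ its projection. By Claim \ref{claim:ch3}, our lifts are $a(\Gamma_i)=-\frac12\iota_*\varpi^*[\Gamma_i]$. The normal bundle of $E$ has degree $-2$ on the fibers of $\varpi$. So, in terms of the local intersection number at $q_l$,
\[\int_{U_l^{[2]}}a(\Gamma_i)\,a(\Gamma_j)=-\tfrac12\,(\Gamma_i\cdot\Gamma_j)_{q_l}.\]
The local intersection numbers at $q_l$ and $\sigma q_l$ are equal. Summing over the conjugate pairs in $\hat C_i\cap\hat C_j$ therefore gives
\[-\tfrac12\cdot\tfrac12\,(2u_i,2u_j)=-(u_i,u_j).\]
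The last factor of the chart contributes $\int_{M_r}\zeta$. Multiplying over the pairs in $\mathcal P$ and summing over $\mathcal P$ gives the lemma.
\end{proof}

\section{Miscellaneous}
The statements in this appendix are not used in the proof of Theorem \ref{thm:main}. The first is an equivariant form of a construction of Amerik--Verbitsky \cite{AV}.

\begin{lem}\label{lem:examples}
Let $X$ be a real manifold of $K3^{[n]}$-type. Suppose that the lattice $L\subset H^2(X,\Z)$ of classes negated by $\sigma^*$ has rank at least five. Then there are arbitrarily small real deformations of $X$ that admit a real automorphism of positive entropy.
\end{lem}

\begin{proof}
There is a constant $c=c(n)$ such that the K\"ahler cone of a projective manifold of $K3^{[n]}$-type is cut out of the positive cone by hyperplanes orthogonal to integral $(1,1)$-classes with square in $[-c,0)$ (see \cite{BHT}, \cite{AV}). Take distinct primes $\ell,\ell'>c$ that do not divide $2\det L$. As $L$ has rank at least five, $L/\ell L$ contains a totally isotropic plane and $L/\ell'L$ contains an anisotropic plane. Choose two vectors of $L$ that reduce to bases of these planes. We may do so in such a way that their span is close to a given plane of $(1,1)$-classes in $L\otimes\R$ containing $\kappa$. The primitive closure $\Sigma$ of their span has signature $(1,1)$. It has no nonzero isotropic vector, and all its squares are divisible by $\ell$.

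By the local Torelli theorem, the small real deformations of $X$ correspond to the nearby periods whose real part is fixed by $\sigma^*$ and whose imaginary part is negated. Take a very general such period orthogonal to $\Sigma$. The resulting manifold $X'$ has N\'eron--Severi lattice $\Sigma$. It is therefore projective, and its K\"ahler cone is the whole positive cone.

The lattice $\Sigma$ has a hyperbolic isometry. A power of it, extended by the identity on $\Sigma^\perp$, is a monodromy operator that preserves the Hodge structure and the K\"ahler cone. By the global Torelli theorem (\cite{M3}, Theorem 1.3), it is induced by an automorphism $f$, which has positive entropy. The automorphisms $f$ and $\sigma f\sigma$ agree on $H^2(X',\Z)$. This action is faithful (\cite{Beauville}, \cite{HT}), so $f$ is real.
\end{proof}

\begin{rem}\label{rem:cubic}
When $4\mid n$, there are manifolds of $K3^{[n]}$-type with an ample class $h$ of square $2$ and divisibility $2$. They carry an antisymplectic involution that acts on $H^2$ as minus the reflection in $h$. For the eightfolds attached to cubic fourfolds, one component of the fixed locus is the cubic itself (see \cite{FMOS}). After hyperk\"ahler rotation, the involution becomes a standard real structure with $\operatorname{rank}L=22$. So Lemma \ref{lem:examples} and Theorem \ref{thm:main}(a) apply. These manifolds do not fall under (b), because on a real Hilbert scheme every primitive invariant class lies in $H^2(S,\Z)$ and has divisibility one.
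\end{rem}

\begin{lem}\label{lem:upper}
Let $f$ be a real automorphism of a projective K3 surface $S$ with $\rho(f)=0$, such as the one in \cite{Cao}. Then the induced automorphism $f^{[n]}$ of $S^{[n]}$ satisfies $\rho(f^{[n]})\leq\lfloor n/2\rfloor/n$.
\end{lem}

\begin{proof}
Let $F$ be a fiber of the Hilbert--Chow morphism $S^{[n]}\to\operatorname{Sym}^nS$. The pullbacks of a K\"ahler class by the iterates of $f^{[n]}$ differ by classes $\mu(\alpha)$, so they all have the same restriction to $F$. Hence the subvariety of $(S^{[n]})^j$ formed by the orbit segments of length $j$ that start in $F$ has volume polynomial in $j$. By Gromov's argument \cite{Gromov}, the entropy carried by $F$ is zero.

Bowen's inequality (\cite{Bowen}, Theorem 17) then bounds the entropy on $S^{[n]}(\R)$ by the entropy on the real points of $\operatorname{Sym}^nS$. This set is the union of the equivariant images of $S(\C)^j\times S(\R)^{n-2j}$ for $0\leq j\leq\lfloor n/2\rfloor$. Its entropy is thus at most $\lfloor n/2\rfloor\,h_{top}(f,S(\C))$. Comparing with \eqref{eq:complex} completes the proof.
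\end{proof}

\end{document}
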